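\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathsf D}
\newcommand{\A}{\mathsf A}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Low $T/|W|$ instability of differentially rotating\\ gaseous stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study non-axisymmetric perturbations of rotating stars for the Euler-Poisson system with a vacuum boundary and a general analytic equation of state. The angular velocity is the $j$-constant law $\omega_c/(1+r^2/\eps^2)$. Take any non-rotating star, and let $\sigma_f$ be the frequency of its fundamental quadrupole mode. We prove that for every $\omega_c>\sigma_f/2$ and all small $\eps$, the nearby rotating star has an exponentially growing mode with azimuthal number two. We find the growth rate to leading order, and show that $\sigma_f/2$ is the sharp threshold for the oscillations of the star to become unstable. The unstable stars are Rayleigh stable, and their ratio $T/|W|$ of kinetic to gravitational energy is arbitrarily small. This establishes, in the limit of strong differential rotation, the low $T/|W|$ instability observed in simulations and the corotation mechanism proposed for it by Watts, Andersson and Jones.
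\end{abstract}

\section{Introduction}

The motion of an inviscid gaseous star under its own gravity is governed by the Euler-Poisson system
\begin{equation}\label{EP}
\begin{cases}
\rho_t+\nabla\cdot(\rho v)=0,\\
\rho(v_t+v\cdot\nabla v)+\nabla P(\rho)=-\rho\nabla V,\\
V=-\N\rho,\qquad \N\rho:=|x|^{-1}*\rho,
\end{cases}
\end{equation}
for a density $\rho\ge0$ and a velocity $v$ on $\mathbb R^3$. We assume that the pressure $P$ is real analytic on $(0,\infty)$, and that
\begin{equation}\label{P}
P'>0,\qquad \lim_{\rho\to0+}\rho^{1-\gamma_0}P'(\rho)\in(0,\infty)\quad\text{for some }\gamma_0\in(1,2].
\end{equation}
This includes white dwarfs and polytropes with exponent up to $2$. The enthalpy is $\Phi'(\rho)=\int_0^\rho P'(s)s^{-1}ds$.

In cylindrical coordinates, a rotating star is a steady solution $(\rho(r,z),r\omega(r)\mathbf e_\theta)$ whose density has compact support. Its vorticity is $\zeta=2\omega+r\omega'$, and its Rayleigh discriminant is $\Upsilon=2\omega\zeta$. Lin and Wang \cite{LW} solved the linear stability problem for axisymmetric perturbations. They proved instability when $\Upsilon$ is negative somewhere. When $\Upsilon>0$ they found a sharp criterion, to which rotation contributes a stabilizing term. In this paper we consider perturbations that break the axial symmetry, and ask two questions. 1) How much rotational energy is needed to destabilize a Rayleigh stable star? 2) What decides whether a given oscillation of the star becomes unstable?

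For a long time the first question was answered by analogy with the Maclaurin spheroids. Their bar mode, which has azimuthal number $m=2$, becomes dynamically unstable when the ratio $T/|W|$ of kinetic to gravitational energy reaches about $0.27$ (\cite{Ch}). Centrella et al.\ \cite{CNLB} then found a one-armed instability well below this value. Shibata, Karino and Eriguchi \cite{SKE1,SKE2} found numerically that the bar mode can grow for $T/|W|$ as small as $0.01$. Their main model was a polytrope with the $j$-constant rotation law
\begin{equation}\label{law}
\omega(r)=\frac{\omega_c}{1+r^2/\eps^2},\qquad \omega_c>0,
\end{equation}
where the core radius $\eps$ is usually denoted by $A$. This law is Rayleigh stable, since $\zeta=2\omega^2/\omega_c$. The low $T/|W|$ instability has since been much studied as a source of gravitational waves.

Watts, Andersson and Jones \cite{WAJ} proposed an answer to the second question. They suggested that, for strong enough differential rotation, the fundamental mode (the $f$-mode) becomes unstable when its pattern speed enters the range of $\omega$, the so-called corotation band. Passamonti and Andersson \cite{PA} supported this with simulations. Saijo and Yoshida \cite{SY,YS} studied a one-dimensional model and attributed the growth to over-reflection at the corotation radius. To our knowledge, neither the instability nor this mechanism has been proved for (\ref{EP}). We prove both for small $\eps$.

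We need some notation. Fix any spherical non-rotating star $\rho_0$ of finite radius, and choose the unit of length so that $\{\rho_0>0\}$ is the unit ball $B$. Fix $\omega_c$. For small $\eps$, Lemma \ref{L-steady} gives a rotating star $\rho_\eps$ with angular velocity (\ref{law}) such that $\rho_\eps\to\rho_0$ uniformly. With $D_t=\partial_t+\omega\partial_\theta$, the linearization of (\ref{EP}) at this star is
\begin{equation}\label{LEP}
\begin{gathered}
D_tv_r-2\omega v_\theta=-\partial_r\Pi,\qquad D_tv_\theta+\zeta v_r=-r^{-1}\partial_\theta\Pi,\qquad D_tv_z=-\partial_z\Pi,\\
D_t\delta\rho+\nabla\cdot(\rho_\eps v)=0,\qquad \Pi=\Phi''(\rho_\eps)\delta\rho-\N\delta\rho .
\end{gathered}
\end{equation}
An \emph{$m=2$ mode with frequency $\sigma$} is a nonzero distributional solution of (\ref{LEP}) in $\{\rho_\eps>0\}$ of the form $e^{i(2\theta-\sigma t)}(\delta\rho,v_r,v_\theta,v_z)(r,z)$, with $\delta\rho\in L^2_{\Phi''(\rho_\eps)}$ and $v\in L^2_{\rho_\eps}$. These are the weighted spaces used in \cite{LW}. The mode is \emph{unstable} if $\Im\sigma>0$. Its pattern speed is $\Re\sigma/2$.

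For the non-rotating star, the nonzero $m=2$ frequencies form a discrete real set, symmetric about $0$. The velocity of a corresponding mode is $\nabla(\phi_0e^{2i\theta})$, with $\phi_0=r^2F(r,z)$. The least positive frequency $\sigma_f$ is simple and belongs to the quadrupole $f$-mode (Lemma \ref{L-modes}).

For $0<\lambda<2$ put $r_c=\sqrt{2/\lambda-1}$, and consider Rayleigh's equation
\begin{equation}\label{Ray}
U''+\frac{U'}r-\frac{4U}{r^2}-\frac{16\,U}{(1+r^2)^2\,(\lambda(1+r^2)-2)}=0 .
\end{equation}
Let $U_\lambda$ be the solution that is bounded at $0$, is continued past $r_c$ through the upper half plane, and satisfies $U_\lambda/r^2\to1$ at infinity. For the values of $\lambda$ used below, Lemma \ref{L-sign} shows that it exists and that $U_\lambda(r_c)\ne0$.

Our main result is as follows.

\begin{theorem}\label{T1}
Let $\sigma_0>0$ be an $m=2$ frequency of the non-rotating star, and assume
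\begin{equation}\label{window}
\frac8{27}<\lambda_0:=\frac{\sigma_0}{\omega_c}<2 .
\end{equation}
Then there is $c>0$ such that the following holds for all small $\eps>0$.

i) The rotating star $\rho_\eps$ has an $m=2$ mode whose frequency satisfies $\sigma_\eps=\sigma_0+O(\eps^2)$ and $\Im\sigma_\eps\ge c\eps^4$.

ii) Suppose $\sigma_0$ is simple, as is the case for $\sigma_0=\sigma_f$. Then $\sigma_\eps$ is the only unstable $m=2$ frequency in a fixed neighborhood of $\sigma_0$, and
\begin{equation}\label{rate}
\lim_{\eps\to0}\frac{\Im\sigma_\eps}{\eps^4}
=2\pi^2\lambda_0\sigma_0\,|U_{\lambda_0}(r_c)|^2\,
\frac{\int_{-1}^1\rho_0(0,z)|F(0,z)|^2dz}{\int_B\rho_0|\nabla(\phi_0e^{2i\theta})|^2dx}>0 .
\end{equation}
\end{theorem}

The inequality $\lambda_0<2$ says that the pattern speed lies in the corotation band. The lower bound in (\ref{window}) does not limit the range of $\omega_c$ for which we obtain instability, because the windows belonging to different modes overlap.

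\begin{theorem}\label{T2}
i) For every $\omega_c>\sigma_f/2$, the star $\rho_\eps$ has an unstable $m=2$ mode for all small $\eps$.

ii) Let $\omega_c>0$ and $\kappa>0$. For small $\eps$, every unstable $m=2$ frequency of $\rho_\eps$ satisfies $-\kappa<\Re\sigma<2\omega_c+\kappa$. In particular, if $\omega_c<\sigma_f/2$, then no nonzero $m=2$ frequency of $\rho_0$ is a limit of unstable $m=2$ frequencies as $\eps\to0$.
\end{theorem}

\begin{corollary}\label{C}
The unstable stars in Theorem \ref{T2} i) are Rayleigh stable and satisfy $T/|W|\approx\eps^4|\log\eps|$. If the pressure is polytropic with exponent in $(4/3,2)$, they are spectrally stable to axisymmetric perturbations.
\end{corollary}

Thus no positive bound on $T/|W|$ ensures dynamical stability, even when it is combined with Rayleigh's condition and the criterion of \cite{LW}.

For small $\eps$, the rotation is a thin vortex column along the axis. This column is the Kaufmann-Scully vortex, which by itself is spectrally stable (Gallay and Smets \cite{GS}). The growth comes from a resonance between the oscillation of the star and a critical layer in the column. This is the mechanism found by Miles \cite{M57} for wind-driven water waves. It has been made rigorous in \cite{BSWZ} and, for a compressible atmosphere, in \cite{Li}. In those problems the mode equations reduce to ODEs.

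For a star the variables do not separate. At real frequencies the mode equation is singular at corotation, hyperbolic in the region where inertial waves propagate, and degenerate at the vacuum boundary. Moreover, the growth rate $\eps^4$ is much smaller than the errors made in replacing the core by a straight column. We overcome this in three steps.

First, we deform the radial variable into the complex plane inside the core. Condition (\ref{window}) allows a deformation that removes the critical layer and also makes the inertial waves elliptic. We show that the steady state, with its free boundary, follows this deformation holomorphically. Second, we prove that the deformed column is invertible, uniformly in the vertical wave number. The frequency $\sigma_0$ then becomes an isolated eigenvalue. Third, we use the fact that all coefficients remain real outside the core. This lets us compute the imaginary part of the eigenvalue at order $\eps^4$ without computing its larger real corrections.

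Complex deformation comes from the theory of quantum resonances (\cite{AC,Hu}). It was applied to models of internal waves in \cite{GZ,JW}, and Wang \cite{W} proved a Fermi golden rule in that setting. Our formulation of the mode equations is a variant of that of Ipser and Lindblom \cite{IL}. Our analysis of the column uses the equation of Howard and Gupta \cite{HG}, and follows ideas of Miles \cite{M61} and of \cite{GS}.

We mention some other mathematical work. General bounds on the spectrum of differentially rotating stars were given by Dyson and Schutz \cite{DS} and by Beyer \cite{Be}. The axisymmetric theory of \cite{LZ,LW} was recently continued in \cite{YW}, on the critical adiabatic exponent, and in \cite{CLW}, on rigidly rotating viscous stars.

In Section 2 we construct the steady states and formulate the mode equations. Section 3 carries out the complex deformation, and Section 4 treats the vortex column. The main results are proved in Section 5.

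We write $a\lesssim b$ for $a\le Cb$ with $C$ independent of $\eps$, and $a\approx b$ if $a\lesssim b\lesssim a$. The symbol $o(1)$ refers to $\eps\to0$. All forms are complex bilinear, and ``symmetric'' refers to the bilinear transpose. Integrals over a meridian section are taken with respect to $r\,dr\,dz$.

\section{Steady states and their oscillation modes}

\subsection{Rotating stars with a thin core}

Let $n=1/(\gamma_0-1)\ge1$. Let $f$ be the inverse function of $\Phi'$, extended by zero to $(-\infty,0]$. By (\ref{P}), $f$ is locally Lipschitz and is analytic where it is positive. Both $f(u)/u^n$ and $f'(u)/u^{n-1}$ have positive limits as $u\to0+$.

We have $\rho_0=f(u_0)$, where $u_0=\N\rho_0-\int\rho_0\,dx$. This function is $C^2$ and radial, with $u_0'<0$ for $\mathbf r=|x|>0$. Define
\[
\alpha_0=\Phi''(\rho_0)^{-1/2}=f'(u_0)^{1/2}\ \text{ in }B,\qquad K_0=\alpha_0\N\alpha_0,\qquad \N^\circ g=\N g-(\N g)(0),
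\]
with $\alpha_0=0$ outside $B$. Let $B_2$ be the ball of radius $2$. A subscript $s$ on a function space means that the functions are axisymmetric and even in $z$.

\begin{lemma}\label{L-K}
Let $K^{(\ell)}\ge0$ be the radial operator by which $K_0$ acts on spherical harmonics of degree $\ell$. The largest eigenvalue of $K^{(1)}$ is $1$ and is simple, and $\|K^{(\ell)}\|\le3/5$ for $\ell\ge2$. The operator $1-\N^\circ\alpha_0^2$ is invertible on $C_s(\bar B_2)$ and on $C^1_s(\bar B)$.
\end{lemma}

\begin{proof}
In degree $\ell$, the kernel of $\N$ is $\frac{4\pi}{2\ell+1}\min(\mathbf r,\mathbf r')^\ell/\max(\mathbf r,\mathbf r')^{\ell+1}>0$. Since $\partial_zu_0=\N(\alpha_0^2\partial_zu_0)$, the positive function $-\alpha_0u_0'$ is fixed by $K^{(1)}$. The Perron-Frobenius theorem gives the claim for $\ell=1$. Comparison of the kernels then gives $\|K^{(\ell)}\|\le3/(2\ell+1)$.

The operator $\N^\circ\alpha_0^2$ is compact on both spaces. Suppose $v=\N^\circ(\alpha_0^2v)$. Only even degrees occur in $v$, and the components with $\ell\ge2$ vanish in $B$ by the bound above. The radial component solves $\Delta v+4\pi\alpha_0^2v=0$ with $v(0)=0$, so it vanishes too. Hence $v=0$.
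\end{proof}

The centrifugal potential of (\ref{law}) is
\[
\Psi(r)=-\frac{\omega_c^2\eps^4}{2(\eps^2+r^2)},\qquad \Psi'=r\omega^2 .
\]
Therefore $f(u)$ is the density of a rotating star if $u$ is close to $u_0$ on $\bar B_2$ and solves
\begin{equation}\label{steady}
u=u_0(0)+\N^\circ f(u)+\Psi\quad\text{on }\bar B_2 .
\end{equation}

\begin{lemma}\label{L-steady}
For small $\eps$, equation (\ref{steady}) has a unique solution $u_\eps$ in a fixed neighborhood of $u_0$ in $C_s(\bar B_2)$, and
\begin{equation}\label{ueps}
\|u_\eps-u_0-\Psi\|_{C^1(\bar B_2)}\lesssim\eps^{5/2}.
\end{equation}
\end{lemma}

\begin{proof}
With $u=u_0+\Psi+v$, the equation reads
\[
(1-\N^\circ\alpha_0^2)v=\N^\circ\big[f(u_0+\Psi+v)-f(u_0+\Psi)-\alpha_0^2v\big]+\N^\circ\big[f(u_0+\Psi)-f(u_0)\big].
\]
The operator $\N^\circ$ is bounded from $L^4(B_2)$ to $C^1(\bar B_2)$, and $\|\Psi\|_{L^4(B_2)}\lesssim\eps^{5/2}$. The function $f'$ is locally bounded and is continuous except possibly at $0$. Hence the first bracket, as a map from a small ball of $C_s$ to $L^4$, has a small Lipschitz constant. Lemma \ref{L-K} and the contraction principle give the result.
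\end{proof}

We set $\rho_\eps=f(u_\eps)$ and $\mathcal O_\eps=\{\rho_\eps>0\}$, and define $\alpha_\eps$ and $K_\eps$ as above. The difference $\rho_\eps-\rho_0$ is uniformly Lipschitz and tends to zero uniformly, so it tends to zero in $C^{1/2}$. Thus $u_\eps-\Psi\to u_0$ in $C^2$, while $\|\Psi\|_{C^1}\lesssim\eps$. It follows that $\mathcal O_\eps$ is a $C^2$ domain, with $\rho_\eps\approx d^n$ and $\alpha_\eps^2\approx d^{n-1}$, where $d$ is the distance to its boundary. By dominated convergence, $K_\eps\to K_0$ in the Hilbert-Schmidt norm on $L^2(B_2)$.

\subsection{The mode equations}

In this subsection $\eps=0$ is allowed, and means $\omega=0$. Let $D_\eps$ be the meridian section of $\mathcal O_\eps$ in $\{r>0\}$. When we deal with modes, $\N g$ stands for $e^{-2i\theta}\N(ge^{2i\theta})$. This is a symmetric operator on $L^2(D_\eps)$. Only degrees $\ell\ge2$ occur, so $0\le K_0\le3/5$. Define
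\[
\D\phi=(\phi_r,\ \phi_z,\ 2\phi/r),\qquad
H_\eps=\Big\{\phi\in H^1_{loc}(D_\eps):\ \|\phi\|^2=\int\rho_\eps|\D\phi|^2<\infty\Big\}.
\]

\begin{lemma}\label{L-H}
$C_c^\infty(D_\eps)$ is dense in $H_\eps$, and the map $\phi\mapsto\alpha_\eps\phi$ is compact from $H_\eps$ to $L^2$.
\end{lemma}

\begin{proof}
Since $\phi/r\in L^2_{\rho_\eps}$, we can cut off $\phi$ near the axis. In particular $\phi e^{2i\theta}\in H^1_{loc}(\mathcal O_\eps)$. By truncation we may assume that $\phi$ is bounded. As $n\ge1$, there are cutoffs $\chi_j\to1$ vanishing near the boundary with $\int d^n|\nabla\chi_j|^2\to0$; for $n=1$ one uses logarithmic cutoffs. This proves density. Hardy's inequality gives $\int d^{n-3/2}|\phi|^2\lesssim\int d^{n+1/2}|\D\phi|^2\lesssim\|\phi\|^2$. Together with Rellich's theorem, this proves compactness.
\end{proof}

Put
\[
s=\sigma-2\omega,\qquad a=\frac{s^2}{s^2-\Upsilon},\qquad b=\frac{2\zeta}{s},
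\]
and consider the following symmetric form on $H_\eps\times L^2$, evaluated at $(\phi,h)$ and $(\psi,g)$:
\begin{multline}\label{Q}
\int\rho_\eps\Big[a\Big(\phi_r-\frac{b\phi}r\Big)\Big(\psi_r-\frac{b\psi}r\Big)+\phi_z\psi_z+\frac{4\phi\psi}{r^2}\Big]\\
-\int\alpha_\eps s\,(\phi g+h\psi)+\int g\,(1-K_\eps)h .
\end{multline}

\begin{lemma}\label{L-form}
Let $\Im\sigma>0$, or let $\eps=0$ and $\sigma\ne0$. The $m=2$ modes with frequency $\sigma$ correspond bijectively to the nonzero elements of the kernel of (\ref{Q}).
\end{lemma}

\begin{proof}
Write $\Pi=is\phi$ and $\delta\rho=i\alpha_\eps h$. Since $D_t=-is$, the momentum equations in (\ref{LEP}) are equivalent to
\begin{equation}\label{vel}
v_r=a\Big(\phi_r-\frac{b\phi}r\Big),\qquad v_\theta=\frac{2i\phi}r-\frac{i\zeta}s v_r,\qquad v_z=\phi_z .
\end{equation}
So $v\in L^2_{\rho_\eps}$ if and only if $\phi\in H_\eps$. The definition of $\Pi$ becomes $(1-K_\eps)h=\alpha_\eps s\phi$, which is (\ref{Q}) tested with $(0,g)$. The continuity equation becomes $\alpha_\eps sh+\nabla\cdot(\rho_\eps v)=0$. Testing it with $\psi e^{-2i\theta}$ and inserting (\ref{vel}) gives (\ref{Q}) tested with $(\psi,0)$. By Lemma \ref{L-H}, it makes no difference whether $\psi$ ranges over $C_c^\infty(D_\eps)$ or over $H_\eps$.
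\end{proof}

The proof also shows that the continuity equation holds in distributions on all of $\mathbb R^3$, so no boundary condition has to be added.

Write $D=D_0$ and $H=H_0$. We equip $\mathbf H=H\times L^2(D)$ with the pairing
\begin{equation}\label{pair}
\langle(\phi,h),(\psi,g)\rangle=\int\rho_0\,\D\phi\cdot\D\psi+\int g\,(1-K_0)h ,
\end{equation}
and use it to identify forms with operators and functionals with vectors. For $\eps=0$ the form (\ref{Q}) is $Q_0(\sigma)=I-\sigma\mathcal B$, where $\mathcal B$ is real, symmetric and compact.

\begin{lemma}\label{L-modes}
i) The non-rotating star has $m=2$ frequencies $\sigma_2<\sigma_3<\cdots$ tending to infinity, with $\sigma_{\ell+1}\le\sqrt5\,\sigma_\ell$. The least positive frequency is $\sigma_f=\sigma_2$, and it is simple.

ii) Let $\sigma_0>0$ and $E=\ker Q_0(\sigma_0)\ne\{0\}$. Every $(\phi,h)\in E$ satisfies $\phi=r^2F$ with $F$ Lipschitz on $\bar B$, and $|h|+|\N(\alpha_0h)|\lesssim r^2$. For some element of $E$, the function $F(0,\cdot)$ is not identically zero.
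\end{lemma}

\begin{proof}
The problem decomposes into the sectors $\phi e^{2i\theta}=g(\mathbf r)Y_{\ell2}$ with $\ell\ge2$. Eliminating $h$, the least positive frequency in degree $\ell$ is given by
\[
\sigma_\ell^{-2}=\max_g\ \frac{\int_0^1\alpha_0g\,(1-K^{(\ell)})^{-1}(\alpha_0g)\,\mathbf r^2d\mathbf r}{\int_0^1\rho_0\big(\mathbf r^2g'^2+\ell(\ell+1)g^2\big)d\mathbf r}.
\]
The kernel of $(1-K^{(\ell)})^{-1}-1$ is positive and decreases with $\ell$. So every maximizer has one sign. It follows that the maximizer is unique up to a factor, and that $\sigma_\ell<\sigma_{\ell+1}$. When $\ell$ increases by one, the denominator at most doubles. Also $1\le(1-K^{(\ell)})^{-1}\le5/2$ for all $\ell\ge2$. This gives $\sigma_{\ell+1}^2\le5\sigma_\ell^2$. Compactness of $\mathcal B$ gives $\sigma_\ell\to\infty$.

For ii), it is enough to consider a nonzero element of a single degree. We have $h=\alpha_0(\sigma_0\phi+\N(\alpha_0h))$, and $\N(\alpha_0h)$ is bounded. By elliptic regularity, $\phi e^{2i\theta}$ and $\N(\alpha_0he^{2i\theta})$ are smooth in $B$, so each is $r^2e^{2i\theta}$ times a smooth function. Near $\mathbf r=1$, the weak equation gives
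\[
(\rho_0\mathbf r^2g')'=O\big(d^{n-1}(|g|+1)\big),\qquad \rho_0g'\to0 .
\]
Finite energy gives $|g|\lesssim d^{-n/2}$. If $|g|\lesssim d^{-p}$ with $0\le p<n$, integration yields $|g'|\lesssim d^{-p}$, and hence $|g|\lesssim d^{-\max(p-1/2,0)}$. After finitely many steps we find that $g$ and $g'$ are bounded. Finally, $Y_{\ell2}$ is a multiple of $e^{2i\theta}(r/\mathbf r)^2P_\ell''(z/\mathbf r)$, where $P_\ell$ is the Legendre polynomial, and $P_\ell''(1)\ne0$. All claims in ii) follow.
\end{proof}

\section{Complex deformation of the rotating star}

From now on we fix $\sigma_0$ satisfying (\ref{window}), and write $\lambda=\sigma/\omega_c$.

\subsection{Choice of the contour}

In terms of the core variable $\xi=r/\eps$, we have
\begin{equation}\label{ab}
a=\frac{\beta^2}{\beta^2-1},\qquad b=\frac{4\Omega^2}{\lambda-2\Omega},\qquad\text{where}\quad
\Omega=\frac1{1+\xi^2},\quad \beta=\frac{\lambda-2\Omega}{2\Omega^{3/2}} .
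\end{equation}
These formulas also define $a$, $b$ and $\beta$ for complex $\xi$. For real $\lambda$ and $\xi$, corotation occurs where $\beta=0$, and (\ref{Q}) is hyperbolic where $0<|\beta|<1$.

\begin{lemma}\label{L-G}
Let $\lambda=\lambda_0$. Then $\beta>-1$ on $[0,\infty)$. There is an odd function $G\in C_c^\infty(\mathbb R)$, nonnegative on $[0,\infty)$, such that
\begin{equation}\label{escape}
\beta'G-\beta(1-\beta^2)G'>0\quad\text{at every }r\ge0\text{ with }\beta(r)\le1 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\beta=\frac12\lambda_0x^{3/2}-x^{1/2}$ with $x=1+r^2$. Its minimum over $x>0$ is $-\frac23(\frac2{3\lambda_0})^{1/2}$, which exceeds $-1$ because $\lambda_0>8/27$. Since $\lambda_0<2$, the function $\beta$ is negative on $[0,r_c)$ and vanishes at $r_c>0$. Moreover, $\beta'>0$ on $[r_1,\infty)$ for some $r_1\in(0,r_c)$. Define $r_2$ by $\beta(r_2)=1$.

On $[0,r_1]$ the factor $-\beta(1-\beta^2)$ has a positive lower bound. There we take $G=re^{N^2r^2}$. Then $G'>0$ and $G'\ge NG$, so (\ref{escape}) holds on $[0,r_1]$ for large $N$. Continue $G$ so that it is nondecreasing on $[r_1,r_c]$ and constant on $[r_c,r_2]$, and then cut it off.
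\end{proof}

Fix $r_*$ such that $\operatorname{supp}G\subset(-r_*,r_*)$ and $\beta\ge3$ on $[r_*,\infty)$ when $\lambda=\lambda_0$. The \emph{core} is the set $\{y\in\bar B:r<\eps r_*\}$. For small $\tau\in\mathbb C$, put
\[
\xi_\tau(r)=r+\tau G(r),\qquad
\Theta_\tau(y)=\big(\eps\xi_\tau(r/\eps)\cos\theta,\ \eps\xi_\tau(r/\eps)\sin\theta,\ z\big).
\]
Then $\|D\Theta_\tau-I\|_\infty\lesssim|\tau|$ and $|\Theta_\tau(y)-y|\lesssim\eps$. Outside the core, $\Theta_\tau$ is the identity.

\subsection{Holomorphic continuation of the steady state}

Let $X\in C^1(\bar B,\mathbb C^3)$ satisfy $\|DX-I\|_\infty<1/10$. With $\mathsf x=X(y)-X(y')$, define
\[
\N_Xg(y)=\int_B\frac{g(y')\,dy'}{(\mathsf x\cdot\mathsf x)^{1/2}},\qquad
\mathcal E_Xg(y)=-\int_B\frac{\mathsf x\,g(y')\,dy'}{(\mathsf x\cdot\mathsf x)^{3/2}} .
\]

\begin{lemma}\label{L-N}
The map $X\mapsto\N_X$ is bounded and holomorphic with values in $\mathcal L(L^\infty,C^1)$, and $\nabla\N_Xg=DX^T\mathcal E_Xg$. The kernel of $\N_X-\N$ is
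\begin{equation}\label{kernel}
O\big((|X(y)-y|+|X(y')-y'|)\,|y-y'|^{-2}\big).
\end{equation}
Suppose $X_j\to\mathrm{id}$ uniformly. Then $\N_{X_j}\to\N$ in the Hilbert-Schmidt norm. If in addition $g_j$ is uniformly bounded and $g_j\to g$ in $L^1$, then $\N_{X_j}g_j\to\N g$ and $\mathcal E_{X_j}g_j\to\nabla\N g$ uniformly.
\end{lemma}

\begin{proof}
Since $B$ is convex, $|\mathsf x-(y-y')|\le|y-y'|/10$. Hence $\Re(\mathsf x\cdot\mathsf x)\ge\frac34|y-y'|^2$. The two kernels are therefore holomorphic in $X$, and are $O(|y-y'|^{-1})$ and $O(|y-y'|^{-2})$ respectively. This gives the first assertion, and the mean value theorem gives (\ref{kernel}). For the limits, note that a small neighborhood of the diagonal contributes uniformly little, while the kernels converge uniformly outside it.
\end{proof}

The function $f$ is not analytic at $0$, so the free boundary must be kept fixed. As in \cite{SW}, we do this by a radial dilation. Let $\chi$ be smooth and radial, with $\chi=0$ for $|y|\le1/2$ and $\chi=1$ for $|y|\ge3/4$. Put $\varpi=\chi/|y\cdot\nabla u_0|$. For small complex $w\in C^1_s(\bar B)$, set
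\[
X=(1+\varpi w)\Theta_\tau,\qquad J=\det DX,\qquad \tilde u=u_0+(1-\chi)w .
\]
We write $X=(R\cos\theta,R\sin\theta,Z)$. Since $\tilde u=u_0$ near $\partial B$, the functions $f(\tilde u)$ and $f'(\tilde u)$ depend holomorphically on $w$. They equal $\rho_0(1+O(|w|))$ and $\alpha_0^2(1+O(|w|))$.

\begin{lemma}\label{L-w}
There is $\delta_0>0$ such that, for small $\eps$, there is a holomorphic map $\tau\mapsto w\in C_s^1(\bar B)$ on $\{|\tau|<\delta_0\}$ with the following properties.

i) $\|w\|_{C^1}=o(1)$, uniformly in $\tau$.

ii) For real $\tau$, the map $X$ is a $C^1$ diffeomorphism of $\bar B$ onto $\bar{\mathcal O}_\eps$, and $u_\eps\circ X=\tilde u$.

iii) Outside the core, $w$ is real and independent of $\tau$, and
\begin{equation}\label{wout}
|w|\lesssim\eps^{5/2}+\eps^4r^{-2},\qquad |\nabla w|\lesssim\eps^{5/2}+\eps^4r^{-3}.
\end{equation}
\end{lemma}

\begin{proof}
We solve the pulled back equation
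\begin{equation}\label{pull}
\mathcal F(w,\Theta_\tau):=\tilde u-u_0(0)-\N_X^\circ\big(Jf(\tilde u)\big)=\Psi(R),
\end{equation}
where $\N_X^\circ g=\N_Xg-(\N_Xg)(0)$. Let the second argument of $\mathcal F$ range over all $C^1$ maps that commute with rotations about the axis and with the reflection in $z$. By Lemma \ref{L-N}, $\mathcal F$ is holomorphic near $(0,\mathrm{id})$ with values in $C^1_s$. It does not involve $\eps$, and $\mathcal F(0,\mathrm{id})=0$.

At this point, a variation $w$ changes $X$ by $\dot X=\varpi wy$, and $\dot X\cdot\nabla u_0=-\chi w$. After an integration by parts, the variation of $\N_X(Jf(\tilde u))$ is
\[
\dot X\cdot\nabla u_0+\N\big(-\dot X\cdot\nabla\rho_0+\alpha_0^2(1-\chi)w\big)=-\chi w+\N(\alpha_0^2w).
\]
Hence $D_w\mathcal F(0,\mathrm{id})=1-\N^\circ\alpha_0^2$, which is invertible by Lemma \ref{L-K}.

For $(w,\tau)$ in a fixed small ball we have $|\eps^2+R^2|\ge\frac12(\eps^2+r^2)$. So $\Psi(R)$ is holomorphic there, with $C^1$ norm $O(\eps)$. The contraction principle gives a solution $w$ of (\ref{pull}) that is holomorphic in $\tau$, is real for real $\tau$, and satisfies
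\[
\|w\|_{C^1}\lesssim\|\mathcal F(0,\Theta_\tau)\|_{C^1}+\eps .
\]
The horizontal gradient of $u_0$ is $O(r)$, so $(D\Theta_\tau^T-I)\nabla u_0=O(\eps)$. Also $\det D\Theta_\tau\to1$ in $L^1$. By Lemma \ref{L-N} the right side above is $o(1)$. This proves i).

Let $\tau$ be real. Then $X$ is a diffeomorphism onto its image. Put $\rho=f(\tilde u)\circ X^{-1}$ on $X(B)$ and $\rho=0$ elsewhere, and let $u=u_0(0)+\N^\circ\rho+\Psi$. Since $\rho\to\rho_0$ uniformly, $u$ is $C^1$ close to $u_0$ on $\bar B_2$, and so $\{u>0\}$ is connected. By (\ref{pull}), $u\circ X=\tilde u$, which is positive in $B$ and zero on $\partial B$. Thus $X(B)$ is open and closed in $\{u>0\}$, and the two sets coincide. So $\rho=f(u)$, and $u=u_\eps$ by the uniqueness in Lemma \ref{L-steady}. This proves ii).

For real $\tau$ and $y$ outside the core, ii) reads
\[
u_\eps\big((1+\varpi w)y\big)-u_0(y)-(1-\chi)w=0 .
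\]
This scalar equation for $w(y)$ does not contain $\tau$, and its derivative in $w$ is $-1+o(1)$. Hence $w(y)$ is the same for all real $\tau$, and by analyticity for all $\tau$. The equation and its derivative in $y$ give
\[
|w|\lesssim|u_\eps-u_0|(X),\qquad |\nabla w|\lesssim|w|+|\nabla(u_\eps-u_0)|(X).
\]
Now (\ref{wout}) follows from (\ref{ueps}).
\end{proof}

\subsection{The deformed mode equations}

Let $X$ be given by Lemma \ref{L-w}. Put $\alpha=(Jf'(\tilde u))^{1/2}$ and $K=\alpha\N_X\alpha$, and evaluate $s$, $a$, $b$ and $\beta$ at the complex radius $R$, that is, at $\xi=R/\eps$. Let $\mathsf M=(\partial(R,Z)/\partial(r,z))^{-T}$ and $(\phi_R,\phi_Z)^T=\mathsf M(\phi_r,\phi_z)^T$. Define a symmetric matrix $\A_\eps$ on $\bar D$ by
\[
\rho_0\,\D\phi\cdot\A_\eps\D\psi=Jf(\tilde u)\Big[a\Big(\phi_R-\frac{b\phi}R\Big)\Big(\psi_R-\frac{b\psi}R\Big)+\phi_Z\psi_Z+\frac{4\phi\psi}{R^2}\Big].
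\]
The deformed form on $\mathbf H$ is
\begin{equation}\label{Qtau}
Q_{\eps,\tau}(\sigma)=\int\rho_0\,\D\phi\cdot\A_\eps\D\psi-\int\alpha s\,(\phi g+h\psi)+\int g\,(1-K)h .
\end{equation}
For real $\tau$ and $\Im\sigma>0$, this is the form (\ref{Q}) transported by the isomorphism
\begin{equation}\label{iso}
(\phi,h)\mapsto(\phi\circ X,\ J^{1/2}h\circ X).
\end{equation}
For a real unit vector $\eta$ put $\mathsf k=\mathsf M\eta$. Up to a nonzero factor, the principal symbol of (\ref{Qtau}) is
\begin{equation}\label{symbol}
a\mathsf k_1^2+\mathsf k_2^2=\frac{\beta^2\,\mathsf k\cdot\mathsf k-\mathsf k_2^2}{\beta^2-1}.
\end{equation}

\begin{lemma}\label{L-ell}
There are $\delta\in(0,\delta_0)$ and $c>0$ with the following property. Let $\eps$ be small, $|\lambda-\lambda_0|\le\delta$, $\Im\lambda\ge0$ and $\tau\in[0,i\delta]$. Then everywhere on $\bar D$, and for every $\eta$,
\begin{equation}\label{ell}
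|\beta-j|\ge c(\Im\lambda+\Im\tau)\qquad\text{for }j=0,\ \pm1,\ \pm\mathsf k_2(\mathsf k\cdot\mathsf k)^{-1/2}.
\end{equation}
The same is true if $w$ is replaced by $0$.
\end{lemma}

\begin{proof}
Outside the core, $\mathsf k$ is real and $|\beta|\ge2$. Fix a point of the core, with radius $\eps r$, and regard $p=\beta-j$ as a function of $(\lambda,\tau)$. It is holomorphic on a fixed polydisc about $(\lambda_0,0)$, and is real for real arguments. By Lemma \ref{L-w} i), it differs by $o(1)$ from the function $p_0$ obtained by setting $w=0$. The function $p_0$ depends only on $(r,\eta)\in[0,r_*]\times S^1$ and on the choice of $j$. For $w=0$ we have $\mathsf k=(\eta_1/\xi_\tau',\eta_2)$.

Suppose $p_0(\lambda_0,0)=0$. Then $|\beta|\le1$, and at this point
\[
\partial_\lambda p_0=\tfrac12(1+r^2)^{3/2}>0,\qquad \partial_\tau p_0=\beta'G-\beta(1-\beta^2)G'>0 .
\]
For the last two choices of $j$ we used $\partial_\tau j=j\eta_1^2G'$ and $\eta_1^2=1-j^2$. For the other choices, $\beta(1-\beta^2)=0$.

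By compactness there is $c>0$ such that, for each $(r,\eta)$, either $|p_0(\lambda_0,0)|\ge2c$, or both derivatives of $p_0$ at $(\lambda_0,0)$ are at least $2c$. Take $\delta<1/2$ and $\eps$ small. By Cauchy's estimates, on the polydisc of radius $\delta$ we have either $|p|\ge c$, or $\Re\partial_\lambda p\ge c$ and $\Re\partial_\tau p\ge c$. In the second case, integration from $(\Re\lambda,0)$ to $(\lambda,\tau)$ gives $\Im p\ge c(\Im\lambda+\Im\tau)$.
\end{proof}

\begin{lemma}\label{L-Fred}
Let $\eps$ be small, $|\lambda-\lambda_0|\le\delta$ and $\Im\lambda>0$. Then $\tau\mapsto Q_{\eps,\tau}(\sigma)$ is a holomorphic family of Fredholm operators of index zero in a neighborhood of the segment $[0,i\delta]$.
\end{lemma}

\begin{proof}
By (\ref{ell}), the coefficients are continuous on $\bar D$ and holomorphic in $\tau$ near the segment. Apart from the first integral and $\int gh$, all terms in (\ref{Qtau}) are compact.

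We next simplify the first integral modulo compact forms. On the axis, $\mathsf M$ is diagonal, $R/r=R_r$, and $1+ab^2/4=a$. So the entries of $\A_\eps$ satisfy $A_{23}=0$ and $A_{33}=A_{11}$ there. Any term containing $\phi/r$ or $\psi/r$ whose coefficient vanishes on the axis is compact. Indeed, the coefficient is a uniform limit of coefficients that vanish near the axis, and Lemma \ref{L-H} applies. The term with $A_{13}$ is also compact. To see this, approximate $A_{13}$ by polynomials $\mathsf p(r^2,z)$, and note that
\[
\int\rho_0\mathsf p\,\frac{(\phi\psi)_r}r=-\int\frac{\partial_r(\rho_0\mathsf p)}r\,\phi\psi,\qquad
\frac{|\partial_r(\rho_0\mathsf p)|}{r}\le C\alpha_0^2 .
\]
Thus we may replace $\A_\eps$ by $\operatorname{diag}(\A',A_{11})$, where $\A'$ is its upper left $2\times2$ block.

At a fixed point of $\bar D$, the symbol (\ref{symbol}) maps the unit circle onto an ellipse, possibly degenerate. By (\ref{ell}), this ellipse misses $0$. At $\tau=0$ the vector $\mathsf k$ is real, so $a\notin(-\infty,0]$, and the convex hull of the ellipse also misses $0$. By continuity this remains true for all $\tau\in[0,i\delta]$. A partition of unity gives a smooth function $\mu$ on $\bar D$ such that $\Re(\mu\A')$ is positive definite. Testing with $\psi=\mu\bar\phi$ yields coercivity modulo a compact form. Hence $Q_{\eps,\tau}(\sigma)$ has a finite dimensional kernel and closed range. Since it is symmetric, it is Fredholm of index zero. This property persists for nearby $\tau$.
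\end{proof}

\section{The vortex column}

In this section $\tau=i\delta$, and $r\in(0,\infty)$ is the core variable. We write $\xi=\xi_\tau(r)$ and $s=\lambda-2\Omega$. For $k\ge0$ let $\D_k\phi=(\phi',k\phi,2\phi/r)$, and let $V_k$ be the space of functions with $\|\phi\|_k^2=\int_0^\infty|\D_k\phi|^2r\,dr<\infty$. Let $\A(r)$ be the matrix obtained from $\A_\eps$ by setting $w=0$ and $\eps=1$. Then $\A(r)-I=O((1+r)^{-4})$. The form of the column with vertical wave number $k$ is
\begin{align*}
q_k(\phi,\psi)&=\int_0^\infty\D_k\phi\cdot\A\,\D_k\psi\ r\,dr\\
&=\int\Big[a\Big(\phi_\xi-\frac{b\phi}\xi\Big)\Big(\psi_\xi-\frac{b\psi}\xi\Big)+\Big(k^2+\frac4{\xi^2}\Big)\phi\psi\Big]\xi\,d\xi .
\end{align*}

\subsection{Absence of neutral modes}

Let $\lambda=\lambda_0$, and suppose $q_k(\phi,\psi)=0$ for all $\psi\in C_c^\infty(0,\infty)$. Put $U=a(\xi\phi_\xi-b\phi)$ and $p=\xi/(4+k^2\xi^2)$. With primes denoting derivatives in $\xi$, we have
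\begin{equation}\label{system}
\xi\phi'=b\phi+U/a,\qquad \phi=p\,(U'+bU/\xi).
\end{equation}
Eliminating $\phi$ gives the Howard-Gupta equation
\begin{equation}\label{HG}
(pU')'+\Big[\frac{p\,s'^2}{s^2}\,\mathrm{Ri}+\frac1s\Big(\frac{4\Omega^2}{4+k^2\xi^2}\Big)'-\frac1\xi\Big]U=0,\qquad
\mathrm{Ri}=\frac{k^2}4\Big(1+\frac1{\xi^2}\Big).
\end{equation}
For $k=0$ this is (\ref{Ray}). Its only singular point in $\{\Re\xi>0\}$ is $r_c$, and the contour passes above $r_c$. So $U$ extends analytically to $\{\Re\xi>0,\ \Im\xi\ge0\}\setminus\{r_c\}$.

The origin is a regular singular point with exponents $\pm2$. If $\phi$ has finite energy near $0$, then $\int_0^1|U|^2dr/r<\infty$ along the contour. In that case $U$ is a constant multiple of the solution with exponent $2$, and this solution is real on $(0,r_c)$.

\begin{lemma}\label{L-neutral}
For $\lambda=\lambda_0$ and every $k\ge0$, the form $q_k$ has trivial kernel in $V_k$.
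\end{lemma}

\begin{proof}
Let $\phi$ be in the kernel. Since $\int_{r_*}^\infty(|\phi|^2+|U|^2)dr/r<\infty$, equation (\ref{system}) shows that $U\to0$ and $pU'\to0$ along some sequence $r_j\to\infty$. The quantity $\Im(p\bar UU')$ is constant on $(r_c,\infty)$, so it vanishes there. Hence on each side of $r_c$, the function $U$ is a constant multiple of a real solution.

Put $x=\xi-r_c$, so that $x=e^{i\pi}|x|$ to the left of $r_c$. The Frobenius exponents at $r_c$ are $\frac12\pm\nu_0$, where $\nu_0^2=\frac14-\mathrm{Ri}(r_c)$. There are three cases.

a) The number $\nu_0$ is imaginary and nonzero. The two Frobenius solutions are conjugate for $x>0$. Let $A_\pm$ be their coefficients in $U$. The two sides of $r_c$ give $|A_+|=|A_-|$ and $|A_+e^{i\pi\nu_0}|=|A_-e^{-i\pi\nu_0}|$. So $U=0$.

b) $0<\nu_0<\frac12$. Both $A_+\bar A_-$ and $A_+\bar A_-e^{2\pi i\nu_0}$ are real. So $A_+A_-=0$.

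c) $\nu_0=0$ or $\nu_0=\frac12$. The second solution contains a logarithm. For $\nu_0=\frac12$, that is $k=0$, this holds because the last coefficient in (\ref{Ray}) has a nonzero residue at $r_c$. Thus
\[
U=(A_1+A_2\log x)\,x^{1/2+\nu_0}g_1+A_2\,x^{1/2-\nu_0}g_2,
\]
with $g_1$ and $g_2$ real and analytic. Both $A_1\bar A_2$ and $(A_1+i\pi A_2)\bar A_2$ are real. So $A_2=0$.

In cases b) and c) we conclude that $U=s^\nu Y$, where $Y$ is analytic at $r_c$, $0<\nu\le1$, and $\nu(1-\nu)=\mathrm{Ri}(r_c)$. Using $s'=4r\Omega^2$, equation (\ref{HG}) on $(r_c,\infty)$ becomes
\[
(ps^{2\nu}Y')'+s^{2\nu}\Big[\frac{p\,s'^2}{s^2}\big(\mathrm{Ri}(r)-\mathrm{Ri}(r_c)\big)
+\frac4s\Big(\frac{1+\nu r^2}{(1+r^2)^2(4+k^2r^2)}\Big)'-\frac1r\Big]Y=0 .
\]
On this interval $s>0$, the function $\mathrm{Ri}$ is nonincreasing, and the differentiated fraction is decreasing. So the bracket is negative. Multiply by $\bar Y$ and integrate over $(r_c,r_j)$. The boundary term vanishes at $r_c$ because $\nu>0$. At $r_j$ it equals $p\bar UU'-\nu p|U|^2s'/s$, which tends to zero. Hence $Y=0$, and $\phi=0$ by (\ref{system}).
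\end{proof}

\begin{lemma}\label{L-col}
For $\lambda$ in a small complex disc about $\lambda_0$, the operators $q_k:V_k\to V_k^*$ are invertible. Their inverses are bounded uniformly in $\lambda$ and in $k\ge0$.
\end{lemma}

\begin{proof}
By (\ref{ell}), the matrix $\A$ depends continuously on $\lambda$ in $L^\infty$ near $\lambda_0$. So it suffices to treat $\lambda=\lambda_0$. By symmetry, it suffices to prove a uniform lower bound. Integrating the cross term $-ab(\phi\psi)_\xi$ by parts, we get
\[
q_k(\phi,\psi)=\int_0^\infty\Big[c_1\Big(\phi_r\psi_r+\frac{4\phi\psi}{r^2}\Big)+(c_2k^2+c_3)\phi\psi\Big]r\,dr,
\]
where
\[
c_1=\frac{a\xi}{r\xi_r},\qquad c_2=\frac{\xi\xi_r}r,\qquad
c_3=\frac{(4+ab^2)\xi_r}{r\xi}+\frac{(ab)_r}r-\frac{4c_1}{r^2}.
\]
Near $r=0$ the functions $a$, $b$ and $\xi/r$ are smooth and even, and $4+ab^2=4a$ at $r=0$. Hence $c_3$ is bounded, and in fact $c_3=O((1+r)^{-6})$.

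By (\ref{symbol}) and (\ref{ell}), the segment joining $c_1$ to $c_2$ misses $0$. So there is a smooth function $\mu(r)$, equal to $1$ for large $r$, such that $\Re(\mu c_1)$ and $\Re(\mu c_2)$ have a positive lower bound. Then, uniformly in $k$,
\[
\Re q_k(\phi,\mu\bar\phi)\ge c\|\phi\|_k^2-C\int_0^\infty|\phi|^2(1+r)^{-6}r\,dr .
\]
This proves the lower bound for large $k$. If the bound fails, there are $k_j\to k<\infty$ and $\phi_j$ with $\|\phi_j\|_{k_j}=1$ and $\|q_{k_j}\phi_j\|\to0$. The last integral is compact on $V_0$, and it stays away from zero along this sequence. A weak limit of $\phi_j$ is therefore a nonzero element of the kernel of $q_k$ in $V_k$. This contradicts Lemma \ref{L-neutral}.
\end{proof}

\subsection{Response to a rotating strain}

Near the axis, a mode of the star is a multiple of $r^2e^{2i\theta}$. We now compute the response of the column to this field. The functional
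\[
\Lambda(\psi)=\int_0^\infty\D_0(r^2)\cdot(\A-I)\D_0\psi\ r\,dr
\]
is bounded on $V_0$. Let $\varphi_1\in V_0$ solve $q_0(\varphi_1,\cdot)=\Lambda$, and define
\begin{equation}\label{Sigma}
\Sigma(\lambda)=\Sigma_1(\lambda)-\Lambda(\varphi_1),\qquad
\Sigma_1(\lambda)=\int_0^{r_*}\D_0(r^2)\cdot(\A-I)\D_0(r^2)\ r\,dr .
\end{equation}
By Lemma \ref{L-col}, $\Sigma$ is holomorphic near $\lambda_0$.

\begin{lemma}\label{L-sign}
The solution $U_{\lambda_0}$ of (\ref{Ray}) exists, and $\Im\Sigma(\lambda_0)=2\pi\lambda_0|U_{\lambda_0}(r_c)|^2>0$.
\end{lemma}

\begin{proof}
Since $r^2e^{2i\theta}$ is harmonic, the function $\varphi=r^2-\varphi_1$ satisfies $q_0(\varphi,\psi)=0$ for all $\psi\in C_c^\infty(0,\infty)$. The associated function $U$ solves (\ref{Ray}) and is bounded at $0$. Infinity is a regular singular point of (\ref{Ray}) with exponents $\pm2$, and $U-2r^2\in L^2(dr/r)$ near infinity. So $U/r^2\to2$, that is, $U=2U_{\lambda_0}$.

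Let $[\phi,\psi]=\int\D_0\phi\cdot(\Im\A)\D_0\psi\,r\,dr$. The matrix $\Im\A$ is supported in $[0,r_*]$. From the definition of $\Lambda$, and from $q_0(\varphi_1,\bar\varphi_1)=\Lambda(\bar\varphi_1)$, we have
\[
\Im\Lambda(\varphi_1)+\Im\Lambda(\bar\varphi_1)=2\Re[r^2,\varphi_1],\qquad \Im\Lambda(\bar\varphi_1)=[\varphi_1,\bar\varphi_1].
\]
Since $\Im\Sigma_1=[r^2,r^2]$, it follows that $\Im\Sigma=[\varphi,\bar\varphi]$. Integrating by parts and using (\ref{system}), we obtain
\begin{equation}\label{flux}
\Im\Sigma=\Im\int_0^{r_*}\D_0\varphi\cdot\A\D_0\bar\varphi\ r\,dr=\Im(U\bar\varphi)(r_*)=-\tfrac14\Im(r\bar UU')(r_*).
\end{equation}
On the real axis, $\Im(r\bar UU')$ is zero to the left of $r_c$ and constant to the right of it. Near $r_c$, equation (\ref{Ray}) gives
\[
U=U(r_c)+O(|x\log x|),\qquad \xi U'=2\lambda_0U(r_c)\log x+\text{const}+O(|x\log x|).
\]
Since $\log x=\log|x|+i\pi$ on the left, the constant on the right is $-2\pi\lambda_0|U(r_c)|^2$. With (\ref{flux}) and $U=2U_{\lambda_0}$, this proves the formula.

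Suppose $U(r_c)=0$. Then $U$ is analytic at $r_c$, and $U=rsY$ with $Y$ smooth on $[0,r_c]$. Equation (\ref{Ray}) becomes $(r^3s^2Y')'=3rs^2Y$. Multiplying by $\bar Y$ and integrating over $(0,r_c)$ gives $Y=0$. This contradicts $U/r^2\to2$.
\end{proof}

\section{Instability in the corotation band}

Write $Q_\eps(\sigma)=Q_{\eps,i\delta}(\sigma)$. Let $E=\ker Q_0(\sigma_0)$, and let $\mathbb P$ be the orthogonal projection onto $E$. Fix a closed disc $\Delta$ about $\sigma_0$, of radius less than $\sigma_0/2$. We take it so small that, for $\sigma\in\Delta$, the inverse $S_0=(Q_0(\sigma)+\mathbb P)^{-1}$ exists, $|\lambda-\lambda_0|\le\delta$, and Lemma \ref{L-col} applies. By (\ref{ell}) we may also assume that the denominators in (\ref{ab}) stay away from zero, uniformly in $\eps$. Then $Q_\eps$ is holomorphic near $\Delta$, and
\begin{equation}\label{Aeps}
\A_\eps=\A(r/\eps)+O(|w|+|\nabla w|).
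\end{equation}
We call a holomorphic function on $\Delta$ \emph{real} if it is real for real $\sigma$.

\subsection{Reduction to finite dimensions}

Let $N_\eps(\sigma)$ be the operator on $\mathbf H$ obtained by inserting the matrix $\A(r/\eps)$ into the first integral of (\ref{pair}).

\begin{lemma}\label{L-inv}
For small $\eps$, the inverses $N_\eps^{-1}$ and $S_\eps=(Q_\eps+\mathbb P)^{-1}$ exist and are bounded uniformly in $\eps$ and $\sigma\in\Delta$. Moreover, $N_\eps^{-1}\to I$ strongly, and
\begin{equation}\label{Seps}
S_\eps=N_\eps^{-1}+(S_0-I)+o(1)\quad\text{in operator norm.}
\end{equation}
\end{lemma}

\begin{proof}
The operator $N_\eps$ is symmetric and is the identity on $L^2$. So for its invertibility it suffices to show $\|\phi\|\lesssim\|N_\eps\phi\|$ for $\phi\in H$. Take a cutoff $\chi_1(r)$ equal to $1$ for $r\le\eps^{2/3}$ and to $0$ for $r\ge\eps^{1/3}$, with $|r\chi_1'|\lesssim1/|\log\eps|$. The norm of $H$ controls $\phi/r$. Hence, for $\chi=\chi_1$ or $\chi=1-\chi_1$,
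\[
\langle N_\eps(\chi\phi),\psi\rangle=\langle N_\eps\phi,\chi\psi\rangle+o(1)\|\phi\|\|\psi\|.
\]
It is therefore enough to treat $\phi$ supported in $\{r\ge\eps^{2/3}\}$ or in $\{r\le\eps^{1/3}\}$. In the first case $\A(r/\eps)=I+o(1)$ on the support, and we test with $\bar\phi$.

In the second case, replace $z$ by $z/\sqrt{1-r^2}$, and put $\bar\rho(z)=\rho_0(0,z)$. The function $\rho_0/(1-|y|^2)^n$ is continuous and positive on $\bar B$. So on $\{r<2\eps^{1/3}\}$, up to relative errors $o(1)$, the norm and the form become
\[
\int\bar\rho\,|\D\phi|^2\quad\text{and}\quad\int\bar\rho\ \D\phi\cdot\A(r/\eps)\D\psi
\qquad\text{on }(0,\infty)\times(-1,1).
\]
The form $\int\bar\rho\,|g'|^2dz$ on $L^2(\bar\rho\,dz)$, with its maximal domain, has discrete spectrum $\{k_j^2\}$, as in Lemma \ref{L-H}. Expand in its real eigenfunctions and rescale $r$. Since $A_{12}=A_{23}=0$ for $\A$, the form on the strip is the orthogonal direct sum of the forms $q_{\eps k_j}$. By Lemma \ref{L-col} there is $\psi$ of norm one on which it takes a value $\gtrsim\|\phi\|$. Cutting $\psi$ off between $r=\eps^{1/3}$ and $r=2\eps^{1/3}$ does not change this value, and increases the norm by at most a bounded factor. This proves the lower bound.

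By dominated convergence $N_\eps\to I$ strongly, uniformly on $\Delta$. Hence $N_\eps^{-1}\to I$ strongly. By (\ref{Aeps}) and Lemmas \ref{L-H} and \ref{L-N},
\[
Q_\eps+\mathbb P=N_\eps+(\mathbb P-\sigma\mathcal B)+o(1)\quad\text{in norm.}
\]
Since $\mathbb P-\sigma\mathcal B$ is compact, $N_\eps^{-1}(Q_\eps+\mathbb P)\to S_0^{-1}$ in norm. So $S_\eps=(S_0+o(1))N_\eps^{-1}$. Finally, $S_0-I$ is compact, so $N_\eps^{-1}(S_0-I)\to S_0-I$ in norm. Transposing this limit gives (\ref{Seps}).
\end{proof}

Fix a real orthonormal basis $\mathbf e_i=(\phi_i,h_i)$ of $E$, with $\phi_i=r^2F_i$, and put
\[
\Gamma_{ij}=\int_{-1}^1\bar\rho(z)F_i(0,z)F_j(0,z)\,dz,\qquad \mathcal T=Q_\eps-Q_0 .
\]
By Lemma \ref{L-modes}, $\operatorname{tr}\Gamma>0$. In the next lemma, $o(1)$ denotes quantities that are uniformly bounded on $\Delta$ and tend to zero for each $\sigma\in\Delta$.

\begin{lemma}\label{L-exp}
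We have $\|\mathcal T\mathbf e_i\|\lesssim\eps^2$ on $\Delta$. There are real holomorphic functions $\mathcal R_{ij}=O(\eps^2)$ such that
\begin{equation}\label{exp}
\langle\mathcal T\mathbf e_i,\mathbf e_j\rangle-\langle S_\eps\mathcal T\mathbf e_i,\mathcal T\mathbf e_j\rangle
=\mathcal R_{ij}(\sigma)+\eps^4\big(\Sigma(\lambda)\Gamma_{ij}+o(1)\big).
\end{equation}
\end{lemma}

\begin{proof}
By definition,
\begin{equation}\label{T}
\langle\mathcal T\mathbf e_i,(\psi,g)\rangle=\int\rho_0\D\phi_i\cdot(\A_\eps-I)\D\psi-\int(\alpha s-\alpha_0\sigma)(\phi_ig+h_i\psi)-\int g\,(K-K_0)h_i .
\end{equation}
By Lemma \ref{L-modes}, $\D\phi_i=F_i(0,z)\D_0(r^2)+O(r^2)$ and $|\phi_i|+|h_i|\lesssim r^2$.

\emph{Step 1: the vector $\mathcal T\mathbf e_i$.} We claim that, in norm,
\begin{equation}\label{res}
\eps^{-2}\mathcal T\mathbf e_i=\mathbf f_i^{in}+\mathbf f_i^{out}+o(1),
\end{equation}
where
\[
\mathbf f_i^{in}(\psi,g)=\eps^{-2}\!\int\rho_0\D\phi_i\cdot(\A(r/\eps)-I)\D\psi,\qquad
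\mathbf f_i^{out}(\psi,g)=2\omega_c\!\int\alpha_0\frac{\phi_ig+h_i\psi}{r^2}.
\]
Lemma \ref{L-w} i) in the core and (\ref{wout}) outside it give $\|r(|w|+|\nabla w|)\|_{L^2}=o(\eps^2)$. With (\ref{Aeps}), this handles the first term of (\ref{T}).

The difference $\alpha-\alpha_0$ is bounded in the core and is $O(|w|+|\nabla w|)$ outside it. Hence
\begin{equation}\label{alpha}
\|r^2(\alpha-\alpha_0)\|_{L^2}=o(\eps^2).
\end{equation}
Also $\eps^{-2}r^2\omega(R)\to\omega_c$ boundedly and almost everywhere. So the second term of (\ref{T}) is $\eps^2(\mathbf f_i^{out}+o(1))$.

For the third term, write
\[
(K-K_0)h_i=\alpha\N_X\big((\alpha-\alpha_0)h_i\big)+(\alpha-\alpha_0)\N(\alpha_0h_i)+\alpha(\N_X-\N)(\alpha_0h_i).
\]
The first two terms are $o(\eps^2)$ in $L^2$, by (\ref{alpha}) and Lemma \ref{L-modes}. Outside the core, the last term is $O(\eps^{5/2})$ in $L^2$, by (\ref{kernel}), (\ref{wout}) and $|h_i|\lesssim r^2$. To treat the core, let $g=\alpha_0h_ie^{2i\theta}$. The functions $\N_Xg$ and $\N g$ are $C^1$ with azimuthal number two, so they and their gradients vanish on the axis. Thus $\nabla\N g=o(1)$ in the core, and by Lemma \ref{L-N} the same holds for $\nabla\N_Xg$. Both functions are therefore $o(\eps)$ in the core, whose volume is $O(\eps^2)$. So $\|(K-K_0)h_i\|_{L^2}=o(\eps^2)$, and (\ref{res}) follows.

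Since $\A(r)-I=O((1+r)^{-4})$, the vectors $\mathbf f_i^{in}$ are bounded. This gives $\|\mathcal T\mathbf e_i\|\lesssim\eps^2$. They also tend to zero weakly, as one sees by testing with $\psi\in C_c^\infty(D)$.

\emph{Step 2: the first order term.} Take $(\psi,g)=\mathbf e_j$ in (\ref{T}). By Lemma \ref{L-w} iii), the parts of the first two integrals taken outside the core are real. So is the part of the last, double, integral in which both points lie outside the core.

By (\ref{Aeps}) and rescaling, the core contributes $\eps^4(\Sigma_1\Gamma_{ij}+o(1))$ to the first integral. It contributes $O(\eps^6)$ to the second. By Lemma \ref{L-N}, $K$ and $K_0$ map bounded functions of azimuthal number two to functions that are $O(r)$. So the remaining part of the last integral is $O(\eps^5)$. Therefore
\begin{equation}\label{first}
\langle\mathcal T\mathbf e_i,\mathbf e_j\rangle=(\text{real})+\eps^4\big(\Sigma_1(\lambda)\Gamma_{ij}+o(1)\big).
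\end{equation}

\emph{Step 3: the second order term.} Use (\ref{Seps}) and (\ref{res}). Since $\mathbf f_i^{in}\rightharpoonup0$, $S_0-I$ is compact, and $N_\eps^{-1}\mathbf f_i^{out}\to\mathbf f_i^{out}$, we get
\begin{equation}\label{second}
\eps^{-4}\langle S_\eps\mathcal T\mathbf e_i,\mathcal T\mathbf e_j\rangle
=\langle N_\eps^{-1}\mathbf f_i^{in},\mathbf f_j^{in}\rangle+\langle S_0\mathbf f_i^{out},\mathbf f_j^{out}\rangle+o(1).
\end{equation}
The second term on the right is real. For the first term, write $N_\eps^{-1}\mathbf f_i^{in}=(Y_\eps(r/\eps,z),0)$. The fields
\[
\rho_0(\eps r,z)^{1/2}\big(\partial_rY_\eps,\ \eps\partial_zY_\eps,\ 2Y_\eps/r\big),
\]
extended by zero, are bounded in $L^2$ of the strip $(0,\infty)\times(-1,1)$. Along a subsequence they converge weakly to $\bar\rho^{1/2}\D_0Y$, for some $Y\in L^2(\bar\rho\,dz;V_0)$. By dominated convergence, we have the strong $L^2$ limit
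\[
\rho_0(\eps r,z)^{1/2}\,(\A(r)-I)\,\eps^{-1}(\D\phi_j)(\eps r,z)\ \to\ \bar\rho^{1/2}F_j(0,z)\,(\A-I)\D_0(r^2).
\]
Test the equation for $Y_\eps$ with compactly supported products $\psi(r/\eps)g(z)$, and pass to the limit. This gives $q_0(Y(\cdot,z),\cdot)=F_i(0,z)\Lambda$ for almost every $z$. Hence $Y=F_i(0,z)\varphi_1$, independently of the subsequence. Pairing the weak limit with the strong limit gives
\[
\langle N_\eps^{-1}\mathbf f_i^{in},\mathbf f_j^{in}\rangle\to\Lambda(\varphi_1)\Gamma_{ij}.
\]
With (\ref{Sigma}), (\ref{first}) and (\ref{second}), this proves (\ref{exp}). The left side of (\ref{exp}) is $O(\eps^2)$, and hence so is $\mathcal R_{ij}$.
\end{proof}

\subsection{The growing mode}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1: eigenvalues of the deformed problem.} Since $Q_\eps=S_\eps^{-1}-\mathbb P$, the operator $Q_\eps(\sigma)$ is invertible if and only if $I-\mathbb PS_\eps\mathbb P$ is invertible on $E$. In that case
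\begin{equation}\label{Wood}
Q_\eps^{-1}=S_\eps+S_\eps\mathbb P\,(I-\mathbb PS_\eps\mathbb P)^{-1}\,\mathbb PS_\eps .
\end{equation}
On $E$ we have $S_0=(2-\sigma/\sigma_0)^{-1}$. Let $\mathcal M(\sigma)$ be the matrix of $(2-\sigma/\sigma_0)^2(I-\mathbb PS_\eps\mathbb P)$ on $E$. Use the identity $S_\eps=S_0-S_0\mathcal TS_0+S_0\mathcal TS_\eps\mathcal TS_0$ and Lemma \ref{L-exp}. This gives
\[
\mathcal M=\mathcal M_R+\eps^4\big(\Sigma(\lambda)\Gamma+o(1)\big),\qquad
\mathcal M_R=m_0I+\mathcal R,\qquad m_0=\Big(2-\frac\sigma{\sigma_0}\Big)\Big(1-\frac\sigma{\sigma_0}\Big).
\]
Both $\mathcal M$ and $\mathcal M_R$ equal $m_0I+O(\eps^2)$. By Rouch\'e's theorem, each determinant has $\dim E$ zeros in $\Delta$, and they all lie within $O(\eps^2)$ of $\sigma_0$. Call these zeros $\sigma^{(j)}$ and $\sigma_R^{(j)}$. By the argument principle and an integration by parts,
\begin{align*}
\sum_j\sigma^{(j)}-\sum_j\sigma_R^{(j)}&=-\frac1{2\pi i}\oint_{\partial\Delta}\log\det(\mathcal M_R^{-1}\mathcal M)\,d\sigma\\
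&=-\frac{\eps^4}{2\pi i}\oint_{\partial\Delta}\frac{\Sigma(\sigma/\omega_c)\operatorname{tr}\Gamma}{m_0(\sigma)}\,d\sigma+o(\eps^4).
\end{align*}
Since $\mathcal M_R$ is real, the sum of the $\sigma_R^{(j)}$ is real. Since $m_0'(\sigma_0)=-1/\sigma_0$, we obtain
\begin{equation}\label{trace}
\sum_j\Im\sigma^{(j)}=\eps^4\big(\sigma_0\Im\Sigma(\lambda_0)\operatorname{tr}\Gamma+o(1)\big).
\end{equation}
By Lemma \ref{L-sign}, one zero $\sigma_\eps$ satisfies $\Im\sigma_\eps\ge c\eps^4$.

\emph{Step 2: return to the real star.} Fix a small $\eps$. We show that $Q_{\eps,0}(\sigma_\eps)$ is not invertible. The functions $\phi_i$ are linearly independent, so there are polynomials $p_j(r,z)$ for which the matrix $(\int\rho_0p_j\phi_i)$ is invertible. Define
\[
\mathbf l_j^\tau(\phi,h)=\int Jf(\tilde u)\,p_j(R,Z)\,\phi,\qquad
\mathcal G_{ij}(\sigma,\tau)=\langle Q_{\eps,\tau}(\sigma)^{-1}\mathbf l_i^\tau,\mathbf l_j^\tau\rangle .
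\]
The functionals $\mathbf l_j^\tau$ are holomorphic in $\tau$, and $\mathbf l_j^{i\delta}$ converges in norm to $\int\rho_0p_j\phi$ as $\eps\to0$. By Lemma \ref{L-exp}, $S_\eps\mathbf e_i=S_0\mathbf e_i+O(\eps^2)$. So the matrix $(\mathbf l_j^{i\delta}(S_\eps\mathbf e_i))$ is invertible throughout $\Delta$. By (\ref{Wood}), $\mathcal G(\sigma,i\delta)$ is unbounded as $\sigma\to\sigma_\eps$.

Suppose $Q_{\eps,0}(\sigma_\eps)$ were invertible. For $\sigma\ne\sigma_\eps$ close to $\sigma_\eps$, the operator $Q_{\eps,\tau}(\sigma)$ is then invertible at both ends of the segment $[0,i\delta]$. By Lemma \ref{L-Fred} and the analytic Fredholm theorem, $\mathcal G(\sigma,\cdot)$ is meromorphic near this segment. For real $\tau$, the form $Q_{\eps,\tau}(\sigma)$ and the functionals $\mathbf l^\tau_j$ are obtained by (\ref{iso}) from objects that do not depend on $\tau$. So $\mathcal G(\sigma,\cdot)$ is constant for real $\tau$, and hence everywhere. Thus $\mathcal G(\sigma,i\delta)=\mathcal G(\sigma,0)$ is bounded near $\sigma_\eps$, a contradiction.

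Since $Q_{\eps,0}(\sigma_\eps)$ has index zero, it has a nontrivial kernel. Lemma \ref{L-form} now gives i).

\emph{Step 3: simple frequencies.} Let $\dim E=1$, and let $\sigma\in\Delta\setminus\{\sigma_\eps\}$ with $\Im\sigma>0$. Then $Q_{\eps,i\delta}(\sigma)$ is invertible. By the analytic Fredholm theorem, $Q_{\eps,\tau}(\sigma)$ is invertible for some real $\tau$. So $\sigma$ is not a frequency of the star.

For $(\phi,h)\in E$, testing with $(\phi,0)$ and with $(0,h)$ shows that the two integrals in (\ref{pair}) are equal. Hence $\int\rho_0|\D\phi_1|^2=1/2$, and
\[
\Gamma=\pi\,\frac{\int_{-1}^1\bar\rho\,|F(0,z)|^2dz}{\int_B\rho_0|\nabla(\phi_0e^{2i\theta})|^2dx}.
\]
Formula (\ref{rate}) follows from (\ref{trace}) and Lemma \ref{L-sign}.
\end{proof}

\subsection{The threshold and axisymmetric stability}

\begin{proof}[Proof of Theorem \ref{T2}]
i) Let $\ell\ge2$ be the largest index with $\sigma_\ell<2\omega_c$. By Lemma \ref{L-modes}, $\sigma_\ell/\omega_c\ge2/\sqrt5>8/27$. So Theorem \ref{T1} applies with $\sigma_0=\sigma_\ell$.

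ii) Let $(\phi,h)$ be in the kernel of (\ref{Q}), with $\Im\sigma>0$ and $\Re\sigma\notin(-\kappa,2\omega_c+\kappa)$. For small $\eps$ we have $0\le K_\eps\le2/3$. Put $Y=\alpha_\eps s\phi$, so that $h=(1-K_\eps)^{-1}Y$. Write $s=|s|e^{i\vartheta}$ with $0<\vartheta<\pi$. Then $\vartheta'=2\omega'\sin\vartheta/|s|$. Testing (\ref{Q}) with $(e^{-i\vartheta}\bar\phi,0)$ and using (\ref{vel}), we get
\begin{multline}\label{Howard}
\int\rho_\eps e^{-i\vartheta}\Big[\Big(1-\frac\Upsilon{\bar s^2}\Big)|v_r|^2+|\phi_z|^2+\frac{4|\phi|^2}{r^2}
+i\sin\vartheta\,\frac{\zeta+2\omega}{|s|}\,v_r\frac{2\bar\phi}r\Big]\\
=\int e^{i\vartheta}\,\bar Y(1-K_\eps)^{-1}Y .
\end{multline}
The imaginary part of the integrand on the left is at most
\[
-\rho_\eps\sin\vartheta\Big[\Big(1+\frac\Upsilon{|s|^2}\Big)|v_r|^2+\frac{4|\phi|^2}{r^2}-\frac{\zeta+2\omega}{|s|}\,|v_r|\,\frac{2|\phi|}r\Big].
\]
This is nonpositive, because $(\zeta+2\omega)^2-4\Upsilon=(r\omega')^2$ and
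\[
|r\omega'|=2\omega(1-\omega/\omega_c)\le2\min(\omega,\omega_c-\omega)<|s|.
\]

For the right side, let $\vartheta_0=\arg\sigma$ and $K'=K_\eps(1-K_\eps)^{-1}\ge0$. With constants depending only on $\kappa$ and $\omega_c$, we have $|s|\approx|\sigma|$, and so $\sin\vartheta\approx\sin\vartheta_0$. The numbers $s$ and $\sigma$ lie in the same quadrant, and $\sin(\vartheta-\vartheta_0)=2\omega\sin\vartheta_0/|s|$. Hence $|e^{i\vartheta}-e^{i\vartheta_0}|\lesssim\omega\sin\vartheta_0$. Since $\int\bar YK'Y\ge0$, the imaginary part of the right side of (\ref{Howard}) is at least
\[
\sin\vartheta_0\,\big(c-C\|\omega K'\|\big)\|Y\|_{L^2}^2 .
\]
As $\eps\to0$, $\omega\to0$ boundedly and almost everywhere, so $\|\omega K_\eps\|\to0$. Thus $Y=0$ for small $\eps$, and $(\phi,h)=0$. This proves the bound on $\Re\sigma$. The last assertion follows by taking $\kappa<\sigma_f-2\omega_c$.
\end{proof}

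\begin{proof}[Proof of Corollary \ref{C}]
We have $\Upsilon=4\omega^3/\omega_c>0$ and $|W|\approx1$, while
\[
T=\frac12\int\rho_\eps r^2\omega^2dx\approx\int_0^1\frac{\eps^4r^3\,dr}{(\eps^2+r^2)^2}\approx\eps^4|\log\eps| .
\]

For the second statement we use two published results. Let $L=\Phi''(\rho)-\N$.

a) Suppose $\gamma_0\in(6/5,2)$, $\omega\in C^1$, $\Upsilon>0$ and $\rho\approx d^n$, and that the boundary is $C^2$ with positive curvature near the equator. If $L\ge0$ on axisymmetric perturbations of zero mass, then the star is spectrally stable to axisymmetric perturbations. This follows from \cite[Corollary 1.1]{LW}, whose quadratic form is $L$ plus a nonnegative term.

b) At a non-rotating polytrope with exponent in $(4/3,2)$, the form $L$ is strictly positive on nonzero radial perturbations of zero mass. See \cite{LZ}, or Lemma 3.2 and the proof of Theorem 3.2 in \cite{LW}.

The geometric hypotheses of a) hold for $\rho_\eps$, since $u_\eps\to u_0$ in $C^2$ away from the axis. With $\delta\rho=\alpha_\eps h$, the form $L$ becomes $1-K_\eps$, and the mass constraint becomes $h\perp\alpha_\eps$. Let $\mathbb P_\eps$ be the projection onto $\{\alpha_\eps\}^\perp$ in the axisymmetric subspace of $L^2(B_2)$. By b) and Lemma \ref{L-K}, the largest eigenvalue of $\mathbb P_0K_0\mathbb P_0$ is $1$, and it is simple. By norm convergence, there is $c>0$ such that $\mathbb P_\eps K_\eps\mathbb P_\eps$ has exactly one eigenvalue above $1-c$ for small $\eps$. This eigenvalue equals $1$, because the function $\alpha_\eps\partial_zu_\eps$ is odd in $z$ and is fixed by $K_\eps$. So $L\ge0$ under the constraint, and a) applies.
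\end{proof}

\begin{remark}
If $\lambda_0<8/27$, then $\beta<-1$ on an interval that separates the inertial waves near the axis from the critical layer, and our deformation is not available. So for $\omega_c\ge27\sigma_f/8$, the instability in Theorem \ref{T2} is carried by a higher mode, and we do not decide whether the quadrupole $f$-mode also grows.
\end{remark}

\begin{remark}
The threshold $\sigma_f/2$ concerns the oscillation modes of the non-rotating star. We do not claim that $\rho_\eps$ is stable to all perturbations when $\omega_c<\sigma_f/2$. All our results are for the linearized system.
\end{remark}

\end{document}
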